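\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\title{Zero-sum cycles and the largest element order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $\Gamma$, let $n(\Gamma)$ be the least $n$ such that every complete digraph on $n$ vertices with arc-labels in $\Gamma$ has a directed cycle whose labels multiply to the identity. Campbell, Gollin, Hendrey and Steiner proved that $n(\Gamma)\le|\Gamma|+1$ for groups of odd order and announced the same bound for all finite groups. It is attained by cyclic groups.

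We prove that $n(\Gamma)\le|\Gamma|/k+O(k)$ whenever $\Gamma$ has no cyclic subgroup of index less than $k$. Hence $n(\Gamma)\le|\Gamma|/2+O(1)$ for all non-cyclic groups, and for every finite group $n(\Gamma)$ equals the largest order of an element up to an error of $O(\sqrt{|\Gamma|})$. The main term is best possible, and a construction shows that the term $O(k)$ cannot be lowered below $2k-1$.
\end{abstract}

\maketitle

\section{Introduction}

Since the theorem of Erd\H{o}s, Ginzburg and Ziv, a recurring observation in zero-sum theory has been that cyclic groups are extremal and that all other groups lie far behind. For instance, Olson and White~\cite{OW} showed in 1977 that a sequence over a non-cyclic group $\Gamma$ without a product-one subsequence has at most $|\Gamma|/2$ terms. In this paper we establish this phenomenon for cycles in group-labelled complete digraphs.

A \emph{$\Gamma$-labelling} of a complete digraph assigns an element of the group $\Gamma$ to each ordered pair of distinct vertices. A directed cycle is \emph{balanced} if its labels, multiplied in order, give the identity. We write $n(\Gamma)$ for the least number of vertices that forces a balanced cycle in every $\Gamma$-labelling. Campbell, Gollin, Hendrey and Steiner~\cite{CGHS} proved that $n(\Gamma)\le|\Gamma|+1$ when $|\Gamma|$ is odd. Our main result needs no assumption on the order.

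\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every real $k\ge1$. If a finite group $\Gamma$ has no cyclic subgroup of index less than $k$, then
\[ n(\Gamma)\le \frac{|\Gamma|}{k}+Ck. \]
\end{theorem}

If $g\in\Gamma$ has order $m$, then labelling the increasing arcs on $m$ ordered vertices by $g$ and the other arcs by the identity shows that $n(\Gamma)\ge m+1$. Together with Theorem~\ref{thm:main} for $k=\min\{|\Gamma|/m,\sqrt{|\Gamma|}\}$, $k=2$ and $k=3$, this gives the following.

\begin{corollary}
If $m$ is the largest order of an element of a finite group $\Gamma$, then
\[ m+1\le n(\Gamma)\le m+O\bigl(\min\{|\Gamma|/m,\sqrt{|\Gamma|}\}\bigr). \]
If $\Gamma$ is not cyclic, then $n(\Gamma)\le|\Gamma|/2+O(1)$, and if in addition $|\Gamma|$ is odd, then $n(\Gamma)\le|\Gamma|/3+O(1)$.
\end{corollary}

In particular, only finitely many non-cyclic groups reach the bound $|\Gamma|+1$. The second term in Theorem~\ref{thm:main} also has the right order of magnitude, all the way up to $k=\sqrt{|\Gamma|}$.

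\begin{proposition}\label{prop:lower}
If $k$ divides $m$, then
\[ n(\Z_m\times\Z_k)\ge m+2k-1-\left\lfloor\frac{k^2}{m+k}\right\rfloor. \]
\end{proposition}

Thus $n(\Z_k^2)\ge 5k/2-1$, and $n(\Z_m\times\Z_k)\ge m+2k-1$ once $m\ge k^2$. The usual construction from a zero-sum free sequence gives only $m+k$.

We have not determined the best value of $C$. Our constant is effective but large, so Theorem~\ref{thm:main} gives nothing new for small groups, and it does not recover the exact value for cyclic groups. We leave open whether $n(\Gamma)\le m+2|\Gamma|/m-1$ always holds, where $m$ is the largest element order.

Let us summarize the earlier work. Alon and Krivelevich~\cite{AK} introduced the problem and proved $n(\Z_q)=O(q\log q)$. M\'esz\'aros and Steiner~\cite{MS} obtained $n(\Gamma)\le8|\Gamma|$ for Abelian groups. The bound $2|\Gamma|-1$ for all non-trivial groups is due to Berendsohn, Boyadzhiyska and Kozma~\cite{BBK} and to Akrami et al.~\cite{AACGMM}, and it was lowered to $2|\Gamma|-3$ for $|\Gamma|\ge4$ in~\cite{JSSS}. The bound $|\Gamma|+1$ for even order is announced in~\cite{CGHS}. Sivashankar~\cite{S1,S2} recently proved linear bounds in two more general settings. For the groups $\Z_p^d$ with $d$ large, much smaller bounds than ours were found by Letzter and Morrison~\cite{LM} and by Christoph, Knierim, Martinsson and Steiner~\cite{CKMS}. For sequences in place of cycles, bounds of the shape of Theorem~\ref{thm:main} were proved by Bhowmik and Schlage-Puchta~\cite{BS} for Abelian groups, and by Qu, Li and Teeuwsen~\cite{QLT} when $k$ is the least prime divisor of $|\Gamma|$.

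\medskip
\paragraph*{\textbf{Overview.}}
In Section~\ref{sec:lift} we show that either a few vertices produce many path values, or almost all of the labelling lifts to an infinite virtually cyclic group. Section~\ref{sec:key} studies such lifts. It contains our key lemma (Lemma~\ref{lem:key}), which already yields the error term $O(\sqrt{|\Gamma|})$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Proposition~\ref{prop:lower} in Section~\ref{sec:lower}.

\medskip
\paragraph*{\textbf{Notation and terminology.}}
All implied constants are absolute. We identify a complete digraph with its vertex set. Paths and cycles are directed and do not repeat vertices. A labelling $\gamma$ is \emph{free} if it has no balanced cycle. The \emph{value} $\gamma(P)$ of a path or walk is the ordered product of its labels, and we put $\gamma(x,x):=\one$.

A \emph{gadget} is a vertex set $X$ with a specified \emph{start} and \emph{end} in $X$. We write $\cR_\gamma(X)$ for the set of values of the paths in $X$ from the start to the end. Disjoint gadgets $X,X'$ can be concatenated to a gadget $XX'$ with
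\[ \cR_\gamma(XX')\supseteq\cR_\gamma(X)\cdot e\cdot\cR_\gamma(X'), \]
where $e$ is the label of the arc from the end of $X$ to the start of $X'$. If a gadget has distinct start and end, and its values include a subgroup containing all its labels, then the arc from the end to the start closes a balanced cycle.

We use two operations from the earlier work, in particular from~\cite{CGHS,MS}. Two labellings are \emph{shifting-equivalent} if $\gamma'(x,y)=c_x\gamma(x,y)c_y^{-1}$ for some group elements $c_x$. They have the same balanced cycles. An example is, for any vertex $u$,
\[ \gamma_u(x,y):=\gamma(u,x)\gamma(x,y)\gamma(u,y)^{-1}. \]
Next, let $X$ be a gadget ending at $u$, let $R\subseteq\cR_\gamma(X)$, and let $x,y\notin X$ be distinct. To \emph{augment} by $(x,y)$ is to add both vertices to $X$, make $y$ the end, and replace $R$ by $R\cdot\{\one,\gamma_u(x,y)\}\cdot\gamma(u,y)$. This is a set of values of the new gadget. Its size exceeds $|R|$ by the \emph{gain} $\lambda_R(\gamma_u(x,y))$, where $\lambda_R(g):=|Rg\setminus R|$. Note that $\lambda_R(g^{-1})=\lambda_R(g)$ and $\lambda_R(gh)\le\lambda_R(g)+\lambda_R(h)$.

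A \emph{generating set} will always be finite, symmetric and contain $\one$. We rely on four known facts.
\begin{itemize}
\item[(F1)] A free labelling by a finite group $H$ has fewer than $2|H|$ vertices~\cite{AACGMM,BBK}.
\item[(F2)] The vertices of a digraph with independence number $\alpha$ can be partitioned into at most $\alpha$ paths (Gallai and Milgram~\cite{GM}).
\item[(F3)] An infinite group with a generating set $S$ such that $|S^\rho\setminus S^{\rho-1}|\le\rho$ for some $\rho\ge1$ is virtually cyclic (Wilkie and van den Dries~\cite{WD}).
\item[(F4)] An infinite virtually cyclic group has a finite normal subgroup with infinite cyclic or infinite dihedral quotient (see~\cite{W}). Hence it acts on $\mathbb R$ by translations and reflections, with finite point stabilizers, so that the translations that occur are exactly those by integers.
\end{itemize}

\section{Lifting to virtually cyclic groups}\label{sec:lift}

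We begin with two standard estimates. The first is the isoperimetric argument of Coulhon and Saloff-Coste~\cite{CS}.

\begin{lemma}\label{lem:basic}
Let $S$ be a generating set of a group $G$ and let $j$ be a positive integer.
\begin{itemize}
\item[(i)] If $R\subseteq G$ is non-empty and $|S^j|\ge2|R|$, then $\lambda_R(s)\ge|R|/(2j)$ for some $s\in S$.
\item[(ii)] If $a\in S^6$ has infinite order and $\langle a\rangle$ has finite index $\kappa$, then $G=\langle a\rangle S^\kappa$ and $|S^{7j}|\ge j\min\{j,\kappa\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\sum_g|Rg\cap R|=|R|^2$, some $g\in S^j$ has $\lambda_R(g)\ge|R|/2$, and (i) follows by subadditivity. For (ii), the number of right cosets of $\langle a\rangle$ meeting $S^j$ increases strictly with $j$ until it equals $\kappa$, and $\{a,\dots,a^j\}S^j\subseteq S^{7j}$.
\end{proof}

The next lemma says that a finite group of subquadratic growth can be unrolled. Structure theorems of this kind are due to DeVos and Mohar~\cite{DM} and, in far greater generality, to Tessera and Tointon~\cite{TT}. We give a direct proof of the form we need.

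\begin{lemma}\label{lem:line}
Let $S$ be a generating set of a finite group $G$, and let $r$ be a positive integer with $S^r\ne G$ and $|S^r|\le10^{-9}r^2$. Then there are an infinite virtually cyclic group $\Lambda$ with a generating set $\tilde S$, and a homomorphism $\pi:\Lambda\to G$ mapping $\tilde S$ bijectively onto $S$, such that $[\Lambda:\langle a\rangle]\le r$ for every $a\in\tilde S^6$ of infinite order.
\end{lemma}
\begin{proof}
Write $|x|$ for the word length, $d(x,y):=|x^{-1}y|$ and $B(j):=\{x:|x|\le j\}$. Put $B:=B(r/20)$ and $\eta:=10^{-4}r$. As $|S^r|>r$, we have $r>10^9$. Let $\rho\ge1$ be least such that at most $\rho$ elements have length exactly $\rho$. Then $|B(j)|\ge(j+1)^2/2$ for all integers $0\le j<\rho$, which forces $\rho\le\eta$.

\emph{Step 1: a periodic geodesic.} This is the Morse--Hedlund argument, as in~\cite{WD}. Let $s_1\cdots s_r$ be the lexicographically first shortest word for some element of length $r$. Its subwords are also lexicographically first shortest words, so it has at most $\rho$ distinct subwords of length $\rho$. For $0\le j\le\rho$ let $F_j$ be the set of words $s_{i+1}\cdots s_{i+j}$ with $0\le i\le r-\rho$. Then $1=|F_0|\le\dots\le|F_\rho|\le\rho$, so $|F_j|=|F_{j+1}|$ for some $j<\rho$. In this range of positions, a subword of length $j$ thus determines the letter after it. Two of the positions $i=0,\dots,\rho$ carry the same subword of length $j$. Therefore a subword of length at least $r-2\rho$ has a period $p\le\rho$. The product $w$ of its first $p$ letters satisfies
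\begin{equation}\label{eq:axis}
|w^t|=|t|p\qquad\text{whenever }|t|p\le r-2\rho.
\end{equation}

\emph{Step 2: all of $B$ is close to this geodesic.} Let $f(x)$ be the distance from $x$ to $\{w^t:|t|p\le r/2\}$. For $y\in B$, the minimum of $d(w^t,y)$ over $|t|p\le0.7r$ is at most $|y|$, so by \eqref{eq:axis} it is attained only when $|t|p\le r/10$. Consequently
\begin{equation}\label{eq:f}
f(w^ty)=f(y)\qquad\text{for }y\in B\text{ and }|t|p\le r/5.
\end{equation}

Let $M:=\lfloor r/(100\rho)\rfloor$. We claim that for $y\in B$ the set $O_y:=\{w^ty:0\le tp\le r/5\}$ contains $M$ points at pairwise distance at least $2\rho$. If $y,wy,\dots,w^My$ are not this far apart, then $d(y,w^ty)<2\rho$ for some $1\le t\le M$. The points $y,w^ty,w^{2t}y,\dots$ of $O_y$ then move in steps shorter than $2\rho$ from length at most $0.05r$ to length at least $0.14r$. So their lengths meet each interval $[0.05r+4\rho i,\,0.05r+4\rho i+2\rho)$ with $0\le i<M$, which proves the claim.

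Suppose that $f(x)>\eta$ for some $x\in B$. A geodesic from $\one$ to $x$ contains a point $y_i$ with $f(y_i)=2\rho i$ for each integer $0\le i\le\eta/(2\rho)$. Choose $M$ points as above in each $O_{y_i}$. By \eqref{eq:f}, all chosen points are at pairwise distance at least $2\rho$. The balls of radius $\rho-1$ around them are disjoint subsets of $S^r$, and so
\[ |S^r|\ge\frac{\eta}{2\rho}\cdot\frac{r}{200\rho}\cdot\frac{\rho^2}{2}>10^{-9}r^2. \]
This contradiction shows that $f\le\eta$ on $B$.

\emph{Step 3: a winding number.} For $x\in B$ choose $t$ with $|t|p\le r/10$ and $d(x,w^t)=f(x)$. Put $\chi(x):=1$ if $t>0$ and $\chi(x):=0$ otherwise. If $x,y\in B$ are adjacent and $\chi(x)\ne\chi(y)$, then \eqref{eq:axis} gives $|x|,|y|\le3\eta+1\le4\eta$. For a walk in the Cayley graph, let $\omega$ be the sum of $\chi(y)-\chi(x)$ over its steps $xy$ with $x,y\in B$. Then $\omega=0$ for walks avoiding $B(4\eta)$. Also $\omega=0$ for closed walks of length at most $r/20$, since these avoid $B(4\eta)$ or stay in $B$.

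Choose $t$ with $9\eta\le tp\le10\eta$, and choose $g\in G$ of maximum length. A geodesic from $\one$ to $gw^{\pm t}$ avoids $gB(4\eta)$, as otherwise its length would be at least $(|g|-4\eta)+5\eta$. Translating by $g^{-1}$, we obtain a walk from $w^t$ to $w^{-t}$ avoiding $B(4\eta)$. Together with geodesics from $\one$ to $w^t$ and from $w^{-t}$ to $\one$, it forms a closed walk at $\one$ with $\omega=1$.

\emph{Step 4: the group $\Lambda$.} Let $\Lambda$ be generated by a copy $\tilde S$ of $S$, subject to all relations $s_1\cdots s_j=\one$ with $j\le r/20$ that hold in $G$. Let $\pi$ be the natural map. Inserting or deleting such a relator in a word does not change $\omega$ of the corresponding walk from $\one$. Hence $\omega$ is a well-defined function on $\Lambda$. It is unbounded by Step~3, so $\Lambda$ is infinite. Since $\pi$ maps $\tilde S^j$ bijectively onto $S^j$ for $j\le r/40$, (F3) shows that $\Lambda$ is virtually cyclic. For $j=\lfloor r/280\rfloor$ we also get $|\tilde S^{7j}|\le10^{-9}r^2<j^2$, so Lemma~\ref{lem:basic}(ii) gives the bound on the index.
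\end{proof}

Now let $\sigma$ be a labelling by an infinite virtually cyclic group $\Lambda$. For a vertex set $W$ and $u\in W$ put
\[ \Delta_u(W):=\{\sigma_u(x,y):x,y\in W\},\qquad \Lambda_u(W):=\langle\Delta_u(W)\rangle. \]
The group $\Lambda_u(W)$ is also generated by the values of the closed walks in $W$ at $u$. Hence $\Lambda_u(W)=\sigma(u,z)\Lambda_z(W)\sigma(u,z)^{-1}$ for $u,z\in W$. Shifting merely conjugates each $\Delta_u(W)$. We also record that, for arbitrary vertices $u,z,x,y$,
\begin{equation}\label{eq:reroot}
\sigma(u,z)\,\sigma_z(x,y)\,\sigma(u,z)^{-1}=\sigma_u(z,x)\,\sigma_u(x,y)\,\sigma_u(z,y)^{-1}.
\end{equation}
If a set $\Delta\ni\one$ generates an infinite subgroup of $\Lambda$, then $\Delta^2$ contains an element of infinite order. Otherwise all elements of $\Delta$ would fix a common point in the action from (F4).

\begin{definition}
If the groups $\Lambda_u(W)$ are infinite, the \emph{width} $\beta(W)$ is the maximum of $[\Lambda_u(W):\langle a\rangle]$ over all $u\in W$ and all $a\in\Delta_u(W)^2$ of infinite order.

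A \emph{lift} of a $\Gamma$-labelling $\gamma$ of $V$ is a tuple $(W,\Lambda,\sigma,\pi)$, where $W\subseteq V$, the group $\Lambda$ is infinite and virtually cyclic, $\sigma$ is a $\Lambda$-labelling of $W$ whose width is defined, and $\pi:\Lambda\to\Gamma$ is a homomorphism such that $\pi\circ\sigma$ is shifting-equivalent to $\gamma$ on $W$.
\end{definition}

Lifts of free labellings are free. A finite subgroup of $\Lambda_u(W)$ meets infinite cyclic subgroups trivially, so its order is at most $\beta(W)$. By (F1), if $\sigma$ is free, then every $W'\subseteq W$ with $|W'|\ge2\beta(W)$ has a width. It satisfies $\beta(W')\le\beta(W)$, and for $u\in W'$ we have
\begin{equation}\label{eq:half}
\beta(W')\le\beta(W)/2\qquad\text{if }\Lambda_u(W')\ne\Lambda_u(W).
\end{equation}

\begin{lemma}\label{lem:dichotomy}
There is a constant $C_1\ge1$ with the following property. Let $\Gamma$ be finite, let $1/|\Gamma|\le\theta\le1$ and $s:=C_1\sqrt{\theta|\Gamma|}$, and let $\gamma$ be a free $\Gamma$-labelling of a set $V$ with $|V|\ge3s$. Then one of the following holds.
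\begin{itemize}
\item[(a)] There are $U\subseteq V$ with $|V\setminus U|\le s$, a subgroup $H\le\Gamma$, an $H$-labelling $\gamma'$ of $U$ that is shifting-equivalent to $\gamma$, and a gadget $X\subseteq U$ with $|X|\le s$ and $|\cR_{\gamma'}(X)|\ge\theta|H|$.
\item[(b)] There is a lift with $|V\setminus W|\le s$ and $\beta(W)\le s$.
\end{itemize}
If $\theta=1$, then (b) holds.
\end{lemma}
\begin{proof}
We proceed in stages. A stage is given by an $H$-labelling $\gamma'$ of a set $U$, and the first has $(U,H,\gamma')=(V,\Gamma,\gamma)$. Start with a one-vertex gadget $X\subseteq U$ and $R=\{\one\}$, and write $\mu:=\min\{|R|,|H\setminus R|\}$. While $|R|<\theta|H|$, augment within $U$ with gain at least $10^{-6}\sqrt\mu$ as long as this is possible. If $|R|$ reaches $\theta|H|$, stop. Otherwise let $u$ be the end of $X$, let $W:=U\setminus X$ and let $S:=\{\gamma'_u(x,y)^{\pm1}:x,y\in W\}$. If $\langle S\rangle=H$, stop. If not, begin a new stage with $(W,\langle S\rangle,\gamma'_u)$.

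An augmentation with $|R|\le|H|/2$ raises $\sqrt{|R|}$ by at least a positive constant. One with $|R|>|H|/2$ occurs only if $\theta>1/2$, and it lowers $\sqrt{|H\setminus R|}$ by at least a positive constant. So each stage uses $O(\sqrt{\theta|H|})$ vertices, except that a stage with $\theta|H|\le1$ uses one vertex and is the last. As $|H|$ at least halves between stages, at most $s$ vertices are used in total if $C_1$ is large. In particular, we get (a) if $|R|$ reaches $\theta|H|$.

Suppose we stop because $\langle S\rangle=H$. Let $r:=\lceil10^5\sqrt\mu\rceil$, which is at most $s$ if $C_1$ is large. On $S$ we have $\lambda_R=\lambda_{H\setminus R}<\mu/(2r)$, so Lemma~\ref{lem:basic}(i) gives $|S^r|<2\mu\le\min\{|H|,10^{-9}r^2\}$. Apply Lemma~\ref{lem:line}, and for $x,y\in W$ let $\sigma(x,y)\in\tilde S$ be the preimage of $\gamma'_u(x,y)$. Since $\tilde S^2$ contains an element of infinite order, finite subgroups of $\Lambda$ have order at most $r$. As $|W|\ge2r$, the width of $W$ is defined by (F1). It is at most $r$ because $\Delta_z(W)^2\subseteq\tilde S^6$ for all $z\in W$. This gives (b).

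Finally, the group $H$ in (a) is non-trivial because $|U|\ge2$. For $\theta=1$ we would have $\cR_{\gamma'}(X)=H$, and hence a balanced cycle.
\end{proof}

\section{Key Lemma and a square-root error term}\label{sec:key}

Let $K$ be a large absolute integer constant, to be fixed in the next lemma.

\begin{definition}
A free $\Lambda$-labelling $\sigma$ of $W$ of width $\beta$ is \emph{robust} if
\begin{itemize}
\item[(i)] $|W|\ge(K+2)\beta$, and $\beta(W\setminus Y)>\beta/2$ whenever $|Y|\le K\beta$;
\item[(ii)] $\sigma=\sigma_{u_0}$ and $\Lambda=\Lambda_{u_0}(W)$ for some $u_0\in W$.
\end{itemize}
\end{definition}

Any free labelling of width $\beta$ on at least $(3K+2)\beta$ vertices can be \emph{made robust} by deleting at most $2K\beta$ vertices, without increasing the width. Indeed, keep deleting sets $Y$ that violate (i), noting that the width at least halves each time. Then pass to $\sigma_{u_0}$ and $\Lambda_{u_0}(W)$.

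\begin{lemma}\label{lem:absorber}
Let $\sigma$ be a robust $\Lambda$-labelling of $W$ of width $\beta$. Then there is a surjective homomorphism $v:\Lambda\to\Z$ with finite kernel $N$. Let $\ell$ be the maximum of $|v|$ on the sets $\Delta_u(W)^2$, $u\in W$. Then $\beta=\ell|N|$, and $|v|\le\ell$ on all labels. Moreover, for every $Y$ with $|Y|\le4\beta$ there is a gadget $A\subseteq W\setminus Y$ with $|A|\le K\beta$ and
\[ \cR_\sigma(A)\supseteq\{g\in\Lambda:|v(g)-j_0|\le10\ell\}\quad\text{for some }j_0\in\Z. \]
\end{lemma}

We call such a gadget $A$ an \emph{absorber}.

\begin{proof}
Let $\Lambda$ act on $\mathbb R$ as in (F4). Let $T$ be the subgroup acting by translations, let $v:T\to\Z$ give the translation amounts, and let $N:=\ker v$. We show at the end that $T=\Lambda$. Until then, let $\ell$ be the maximum of $|v|$ on the sets $T\cap\Delta_u(W)^2$. An element $a$ of infinite order generates a subgroup of index $[\Lambda:T]\,|N|\,|v(a)|$, so $\beta=[\Lambda:T]\,|N|\,\ell$.

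If some label is a reflection, take its centre as the origin. The function $\|g\|:=|g(0)|$ is symmetric and subadditive. Every label has $\|g\|\le\ell$, because the labels lie in $\Delta_{u_0}(W)$. For $x\ge1$, at most $3x\beta$ elements have $\|g\|\le x\ell$. The sets $T_x:=\{g\in T:|v(g)|\le x\ell\}$ are invariant under conjugation.

We regard the vertices of $Y$ as used from the outset. The argument below uses $O(\beta)$ vertices in total, with an implied constant independent of $K$, and we take $K$ larger than this constant. Let $u\in W$, let $W'$ be the current set of unused vertices, and let $S:=\{\sigma_u(x,y)^{\pm1}:x,y\in W'\}$. By robustness, \eqref{eq:reroot} and \eqref{eq:half}, the set $S$ generates $\Lambda$, and $S^6$ contains an element $a$ with $\beta/2<[\Lambda:\langle a\rangle]\le\beta$. In particular $|v(a)|>\ell/2$. Also $\|g\|\le3\ell$ for $g\in S$.

\emph{Growth.} Start at an unused vertex with $R_0=\{\one\}$ and repeatedly augment with maximum gain, obtaining $R_1,R_2,\dots$. Put $j:=\lceil\max\{\sqrt{2|R_i|},4|R_i|/\beta\}\rceil$. By Lemma~\ref{lem:basic} we have $|S^{7j}|\ge2|R_i|$, and so the next gain is at least $\min\{\sqrt{|R_i|},\beta\}/112$. On the other hand, $\|g\|\le2i\ell$ for $g\in R_i$. So for an absolute constant $c>0$,
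\begin{equation}\label{eq:growth}
ci\beta\le|R_i|\le6i\beta\qquad\text{for }i\ge\beta.
\end{equation}

\emph{Construction of $A$.} Let $L$ be a large integer constant. By \eqref{eq:growth} there is an $i$ with $L\beta\le i<2L\beta$ for which the next gain is at most $12\beta$. Write $R:=R_i$, and let $S,a$ be as above at this moment. By Lemma~\ref{lem:basic}(ii), each $g\in T_{20}$ equals $a^jz$ with $j\in\Z$ and $z\in S^\beta$. Here $|j|\ell/2\le\|a^j\|\le20\ell+3\beta\ell$, so $g$ is a product of $O(\beta)$ elements of $S$. Thus $\lambda_R(g)=O(\beta^2)$, which is at most $|R|/4$ if $L$ is large. Therefore
\[ \sum_{h\in R}|hT_{20}\setminus R|=\sum_{g\in T_{20}}\lambda_R(g)\le\tfrac14|R|\,|T_{20}|. \]
So $R$ contains a set $h_1Z_1$ with $Z_1\subseteq T_{20}$ and $|Z_1|\ge\frac34|T_{20}|$.

Repeat this on unused vertices to get a second such set $h_2Z_2$, and let $A$ be the concatenation of the two gadgets. Then $\cR_\sigma(A)\supseteq hZ_1'Z_2$ for some $h\in\Lambda$ and some conjugate $Z_1'\subseteq T_{20}$ of $Z_1$. For $g\in T_{10}$, more than half of all $z\in T_{20}$ satisfy $z^{-1}g\in T_{20}$, so one of them has $z\in Z_1'$ and $z^{-1}g\in Z_2$. Hence $\cR_\sigma(A)\supseteq hT_{10}$. In particular $\|h\|\le|A|\ell$.

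\emph{There are no reflections.} Suppose that $T\ne\Lambda$. Run the growth process once more, until $|R_i|>3|A|\beta$. By \eqref{eq:growth} this takes $O(\beta)$ steps, and it yields a path outside $A$ whose value $g$ has $\|g\|>|A|\ell\ge\|h\|$. Some initial segment $P$ of this path has $\|\sigma(P)\|$ within $\ell$ of $\|h\|$. Since $S$ always generates $\Lambda$, there are two disjoint triples $u_j,x_j,y_j$ $(j=1,2)$ of unused vertices with $\sigma_{u_j}(x_j,y_j)\notin T$.

Consider the cycles that run through $A$, then along $u_1y_1$ or $u_1x_1y_1$, then along $P$, and finally along $u_2y_2$ or $u_2x_2y_2$. Their values include
\[ hT_{10}\,e_1\sigma(P)e_2=T_{10}\cdot he_1\sigma(P)e_2, \]
where $\|e_1\|,\|e_2\|\le4\ell$, and where we may choose for each $j$ whether $e_j\in T$. The element $he_1$ acts as $\xi\mapsto he_1(0)\pm\xi$ with a sign of our choice, and $|he_1(0)-h(0)|\le4\ell$. So we can choose $e_1$ with $\|he_1\sigma(P)\|\le5\ell$, and then $e_2$ with $he_1\sigma(P)e_2\in T_9$. This gives a balanced cycle, a contradiction. Hence $T=\Lambda$, and the lemma holds with $j_0=v(h)$.
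\end{proof}

Given a homomorphism $v:\Lambda\to\Z$, the \emph{spread} of a gadget $X$ is the difference between the largest and the smallest element of $v(\cR_\sigma(X))$. Spread is invariant under shifting and superadditive under concatenation. Our key lemma says that almost every vertex contributes a full unit of spread. An augmentation may yield only one unit for two vertices, so it would not suffice for the main term of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:key}
There is a constant $C_2$ with the following property. Let $v:\Lambda\to\Z$ be a homomorphism with finite kernel $N$, and let $\sigma$ be a free $\Lambda$-labelling of a non-empty set $W$. Then $W$ contains a gadget of spread at least $|W|-C_2|N|$.
\end{lemma}
\begin{proof}
Start at any vertex. As long as possible, augment by a pair $(x,y)$ with $|v(\sigma_u(x,y))|\ge2$, where $u$ is the current end. The resulting gadget $X$ has spread at least $|X|-1$. It remains to find a gadget of spread $|W_1|-O(|N|)$ in $W_1:=W\setminus X$, and we may assume that $|W_1|\ge6(3K+2)|N|$.

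On $W_1$, all labels of $\sigma_u$ have $|v|\le1$, so $|v|\le6$ on the sets $\Delta_z(W_1)^2$. Finite subgroups of $\Lambda$ lie in $N$, so by (F1) the width of $W_1$ is defined, and it is at most $6|N|$. Make the labelling robust, obtaining a labelling $\sigma'$ of $W_2\subseteq W_1$ by a subgroup $\Lambda'\le\Lambda$. Lemma~\ref{lem:absorber} provides $v'$, $\ell$, an absorber $A$ and an integer $j_0$. The kernel of $v'$ is the set $N\cap\Lambda'$ of elements of finite order, so on $\Lambda'$ the map $v$ is a non-zero integer multiple of $v'$. Hence $\ell\le6$, and it suffices to find large spread with respect to $v'$.

Replacing $v'$ by $-v'$ if necessary, we have $0\le j_0\le6|A|=O(|N|)$. The set $W_3:=W_2\setminus A$ has $|W_1|-O(|N|)$ vertices. Call $v'(\sigma'(P))$ the \emph{weight} of a path $P$.

Every path in $W_3$ has weight greater than $-j_0$. Otherwise one of its initial segments has weight within $\ell$ of $-j_0$. Adding the arcs from the end of $A$ and to the start of $A$ changes the weight by at most $2\ell$, and then a suitable path through $A$ completes a balanced cycle.

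Let $I\subseteq W_3$ span no arc of positive weight. By (F1), a set spanning only arcs of weight zero has fewer than $2|N|$ vertices. Applying (F2) to the negative arcs, we partition $I$ into at most $2|N|$ paths of negative arcs. Joining them in any order gives a path of weight at most $2|N|-|I|$. Therefore $|I|\le\alpha:=j_0+2|N|=O(|N|)$.

Now apply (F2) to the positive arcs of $W_3$. We partition $W_3$ into at most $\alpha$ paths of positive arcs, and joining them gives a path of weight at least $|W_3|-7\alpha$. The single arc from its first to its last vertex has weight at most $6$. This is a gadget of spread at least $|W_3|-7\alpha-6=|W_1|-O(|N|)$.
\end{proof}

We now return to a finite group $\Gamma$. Let $(W,\Lambda,\sigma,\pi)$ be a robust lift of a free labelling $\gamma$, with $\beta,v,N,\ell$ as in Lemma~\ref{lem:absorber}. Shift $\gamma$ so that $\gamma=\pi\circ\sigma$ on $W$, and put $G:=\pi(\Lambda)$. The group $G/\pi(N)$ is cyclic, so its order $q$ is at most the largest element order of $\Gamma$. The map $v$ induces a surjection $\bar v:G\to\Z_q$ with kernel $\pi(N)$.

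\begin{lemma}\label{lem:slab}
In this setting, let $A$ be an absorber and let $Y\subseteq W\setminus A$ be a gadget of spread $s$. Then $s<q$, and $\cR_\gamma(YA)\supseteq\bar v^{-1}(J)$ for some $J\subseteq\Z_q$ with $|J|\ge s$. Moreover, $|W|<q+(K+C_2)\beta$.
\end{lemma}
\begin{proof}
Deleting an inner vertex of a path changes $v$ of its value by at most $3\ell$. All paths from the start to the end of $Y$ reduce to the same path by such deletions, so consecutive elements of $v(\cR_\sigma(Y))$ differ by at most $3\ell$. Hence $\cR_\sigma(YA)$ contains the preimage under $v$ of $s$ consecutive integers. Now apply $\pi$. If $s\ge q$, then $\cR_\gamma(YA)=G$ and there is a balanced cycle. So $s<q$, and we obtain $J$. The last assertion follows by applying Lemma~\ref{lem:key} to $W\setminus A$.
\end{proof}

\begin{corollary}
If all elements of a finite group $\Gamma$ have order at most $m$, then $n(\Gamma)\le m+O(\sqrt{|\Gamma|})$.
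\end{corollary}
\begin{proof}
Consider a free labelling on at least $(3K+3)C_1\sqrt{|\Gamma|}$ vertices. Take a lift from Lemma~\ref{lem:dichotomy} with $\theta=1$, make it robust, and apply Lemma~\ref{lem:slab}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The plan is to choose a lift with the least possible loss $t$, and then to apply Lemma~\ref{lem:dichotomy} again at a scale just below $t$. Since no better lift exists, we obtain a gadget with many values. It is worth about $t^2/k$ units of spread, which exceeds the loss unless $t=O(k)$. In this way the path values fill a coset of $G$. One more gadget, found by induction, extends this coset to all of $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $C_3:=(6K+1)C_1$ and $C_4:=C_2+3$, and let $C_0$ be sufficiently large in terms of all earlier constants. Fix a real $m\ge1$. We show that if all elements of $\Gamma$ have order at most $m$, then every free $\Gamma$-labelling has at most $m+C_0k$ vertices, where $k:=|\Gamma|/m$. This gives the theorem with $C=C_0+1$.

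Let $\Gamma$ be a smallest counterexample, with a free labelling $\gamma$ of a set $V$ of size $n>m+C_0k$. Then $n\ge2\sqrt{C_0|\Gamma|}$, and $k>1/2$ by (F1). Define the \emph{cost} of a robust lift as $n-|W|+4K\beta(W)$. Making the lift in Lemma~\ref{lem:dichotomy}(b) robust, we see the following.
\begin{itemize}
\item[($*$)] Let $V'\subseteq V$, $1/|\Gamma|\le\theta\le1$ and $|V'|\ge\tau:=C_3\sqrt{\theta|\Gamma|}$. Then either Lemma~\ref{lem:dichotomy}(a) holds in $V'$, with $s\le\tau$, or there is a robust lift of cost at most $|V\setminus V'|+\tau$.
\end{itemize}
Taking $V'=V$ and $\theta=1$, we find that robust lifts exist and that their minimum cost $t$ is at most $C_3\sqrt{|\Gamma|}$. Fix a robust lift of cost $t$, with the notation and the shift of $\gamma$ introduced before Lemma~\ref{lem:slab}. That lemma gives $n<q+C_4t\le m+C_4t$. Hence
\[ \frac{C_0}{C_4}\,k<t\le\frac{C_3}{2\sqrt{C_0}}\,n, \]
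so the choice of $C_0$ makes both $k/t$ and $t/n$ as small as we wish. In particular $q>n-C_4t\ge n/2>m/2$, and so $[\Gamma:G]\le|\Gamma|/q\le2k$.

\medskip
\noindent\textbf{Claim 1.} \emph{There are an absorber $A\subseteq W$ and a gadget $Q\subseteq V\setminus A$ starting in $W$ such that $|Q|\le4k$ and $G\cdot\cR_\gamma(Q)=\Gamma$.}

\begin{proof}[Proof of Claim 1]
We first show that $Q$ can be built so as to avoid any given set of at most $Kk$ vertices. Start at an available vertex of $W$ with $R=\{\one\}$. Suppose that the current gadget has at most $4k$ vertices, ends at $u$, and has $GR\ne\Gamma$. Then $\{g:GRg=GR\}$ is a proper subgroup of $\Gamma$. More than $m+C_0k/2$ vertices are still available, so by the minimality of $\Gamma$ some label $\gamma_u(x,y)$ among them lies outside this subgroup. Augmenting by $(x,y)$ increases the number of right cosets of $G$ in $GR$. We therefore finish with at most $2[\Gamma:G]-1\le4k$ vertices.

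If $\beta<k$, we choose $A$ first and let $Q$ avoid it. If $\beta\ge k$, we choose $Q$ first and use Lemma~\ref{lem:absorber} to find an absorber avoiding it.
\end{proof}

Let $V':=V\setminus(A\cup Q)$, so that $|V\setminus V'|\le t/4+4k<t/2$. Put
\[ \theta:=\frac{t^2}{4C_3^2|\Gamma|}. \]
Then $1/|\Gamma|\le\theta\le1$, and ($*$) applies with $\tau=t/2$. As $t$ is the minimum cost, we obtain $U\subseteq V'$, $H$, $\gamma'$ and $X$ as in Lemma~\ref{lem:dichotomy}(a). The set $W':=(W\cap U)\setminus X$ has at least $n-3t$ vertices, and $|N|\le\beta\le t$. Hence
\begin{equation}\label{eq:rest}
|W'|-C_2|N|\ge n-C_4t\ge\max\{q-C_4t,\;q/2\}.
\end{equation}
By Lemma~\ref{lem:key} there is a gadget $Y\subseteq W'$ of spread at least $q-C_4t$. By Lemma~\ref{lem:slab}, $\cR_\gamma(YA)\supseteq\bar v^{-1}(J)$ for some $J\subseteq\Z_q$ with $|J|\ge q-C_4t$. Let $y$ be the start of $Y$, and let $G_0:=\pi(\Lambda_y(W'))\le G$.

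\medskip
\noindent\textbf{Claim 2.} \emph{We have $\bar v(G_0)=\Z_q$.}

\begin{proof}[Proof of Claim 2]
Since $|W'|\ge2|N|$, (F1) shows that $v(\Lambda_y(W'))=d\Z$ for some $d\ge1$. Apply Lemma~\ref{lem:key} to the labelling $\sigma_y$ of $W'$, the group $\Lambda_y(W')$ and the homomorphism $v/d$. By \eqref{eq:rest} we get a gadget in $W'$ whose spread with respect to $v$ is at least $dq/2$. Lemma~\ref{lem:slab} now forces $d=1$.
\end{proof}

Let $x$ be the end of $X$ and put $R:=\cR_\gamma(X)\gamma(x,y)$, so that $|R|\ge\theta|H|$. Write $\gamma(z,z')=c_z\gamma'(z,z')c_{z'}^{-1}$ on $U$. Then $R$ lies in a single left coset of $c_yHc_y^{-1}$. This group contains $G_0$, which is generated by the values of the closed walks at $y$ in $W'\subseteq U$. By averaging, some left coset $gG_0$ contains at least $\theta|G_0|$ elements of $R$. By Claim~2, the set $E:=\bar v(g^{-1}R\cap G_0)$ satisfies
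\[ |E|\ge\theta q\ge\frac{t^2}{8C_3^2k}>C_4t. \]
Thus $|E|+|J|>q$, and so $E+J=\Z_q$. It follows that
\[ \cR_\gamma(XYA)\supseteq R\cdot\bar v^{-1}(J)\supseteq gG. \]
The gadgets $X,Y,A,Q$ are pairwise disjoint. The arc from the end of $A$ to the start of $Q$ lies in $W$, so its label is in $G$. Hence $\cR_\gamma(XYAQ)\supseteq gG\cdot\cR_\gamma(Q)=\Gamma$. This yields a balanced cycle, which is the desired contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

\begin{proof}
Let $r:=m/k+1$. Take disjoint \emph{blocks} $V_1,\dots,V_r$, each with $k-1$ \emph{ordinary} vertices, and add one \emph{special} vertex to each block except $V_r$. Add a further set $V_0$ of $k-1-\lfloor k/r\rfloor$ vertices. In total there are $m+2k-2-\lfloor k^2/(m+k)\rfloor$ vertices.

An \emph{ascent} is an arc from $V_i$ to $V_j$ with $1\le i<j$. The first coordinate of a label is $1$ for ascents and for arcs with head in $V_0$. The second coordinate is $1$ for arcs whose head is ordinary and for arcs entering a block from outside that block. All other coordinates are $0$. We show that this $\Z_m\times\Z_k$-labelling is free.

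Suppose that a cycle is balanced, and let $a,b$ be its two coordinate sums as integers. The blocks have $m+k-1$ vertices and $k$ divides $b$, so $b\le m$. For $1\le i\le r$, let $b_i$ be the contribution to $b$ of the arcs with head in $V_i$, and let $e_i\le b_i$ be the number of times the cycle enters $V_i$ from outside. Choose $i$ with $b_i\ge b/r$. Each of the $e_i$ excursions from $V_i$ back to $V_i$ enters some block by an arc that is not an ascent. So the number of ascents is at most
\[ \sum_{j=1}^re_j-e_i\le b-b_i\le m-\frac mr=m-k+\frac kr. \]
Therefore $a\le m-k+\lfloor k/r\rfloor+|V_0|=m-1$, and so $a=0$. The cycle thus avoids $V_0$ and has no ascent, so it lies within one block. Then $b$ is its number of ordinary vertices, which lies between $1$ and $k-1$. This contradicts $k\mid b$.
\end{proof}

\end{document}
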